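\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,enumitem,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Risk}{\mathcal{R}}
\newcommand{\bA}{\bm{A}}
\newcommand{\br}{\bm{\rho}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\st}{\,:\,}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\H}{\mathcal{H}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\tPer}{\widetilde{\Per}}
\newcommand{\tC}{\widetilde{C}}
\def\Xint#1{\mathchoice{\XXint\displaystyle\textstyle{#1}}{\XXint\textstyle\scriptstyle{#1}}{\XXint\scriptstyle\scriptscriptstyle{#1}}{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
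\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\intbar{\Xint-}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Gamma-convergence of the adversarial perimeter\\ for arbitrary $BV$ densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Gamma-convergence of the nonlocal perimeter behind adversarial training under the single assumption that the class densities have bounded variation. The densities may be unbounded and may vanish, and both the norm of the attack and the number of classes are arbitrary. This extends a theorem of Bungert and Stinson. The remaining assumption is optimal on the scale of $L^1$ moduli of continuity: every weaker modulus admits densities for which no Gamma-limit exists. Our recovery sequence is a shifted plurality vote at the scale of the adversarial budget. It is accurate enough to give the first-order Gamma-expansion of the adversarial risk without a source condition. We find that adversarial training selects Bayes classifiers of least perimeter with respect to the maximum of the class densities. These need not minimize the Gamma-limit of the nonlocal perimeter.
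\end{abstract}

\tableofcontents

\section{Introduction}

A classifier which is accurate on clean data can often be fooled by a very small change of its input \cite{Szegedy}. The standard defense is adversarial training \cite{Madry}. Given a feature space $\Omega\subset\R^d$, labels $\Y=\{0,\dots,K-1\}$, a data distribution $\mu$ on $\Omega\times\Y$, and a budget $\eps>0$, one looks for a partition $\bA=(A_i)_{i\in\Y}$ into decision regions which minimizes the adversarial risk
\begin{equation}\label{eq:AT}
\Risk_\eps(\bA):=\int_{\Omega\times\Y}\ \sup_{\tilde x\in B(x,\eps)\cap\Omega}\big(1-\chi_{A_y}(\tilde x)\big)\de\mu(x,y).
\end{equation}
Bungert, Garc\'ia Trillos, and Murray showed in \cite{BGM} that for two classes \eqref{eq:AT} is the standard risk plus $\eps$ times a nonlocal perimeter. The multiclass problem was connected to total variation regularization by Garc\'ia Trillos, Jacobs, and Kim in \cite{GJK}. The perimeter is a sum of one-sided Minkowski contents, one for each of the measures $\rho_i:=\mu(\cdot\times\{i\})$.

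A single Minkowski content is well understood as $\eps\to0$. Chambolle, Lisini, and Lussardi computed its Gamma-limit for the Lebesgue measure and convex structuring elements \cite{CLL}. Ambrosio, Di Marino, and Gigli identified its relaxation with the perimeter in metric measure spaces \cite{ADG}. With several measures the terms interact, since each of them prefers its own position of the interface. This interaction was resolved by Bungert and Stinson in \cite[Theorem 2.3]{BS}, which is our starting point. They prove Gamma-convergence to an anisotropic weighted perimeter for two classes, Euclidean balls, a bounded Lipschitz domain, and densities satisfying
\begin{equation}\label{eq:BSassumptions}
\rho_0,\rho_1\in BV(\Omega)\cap L^\infty(\Omega),\qquad \essinf_\Omega\,(\rho_0+\rho_1)>0.
\end{equation}
Siethoff \cite{Siethoff} later treated the associated total variation under modified assumptions and applied it to regularized binary and multiclass problems with general losses. Lunk, Krasnopolsky, Garreau, and Bungert \cite[Appendix C]{LKGB} allow any norm, for two densities which are continuous on $\overline\Omega$ and have a positive sum there.

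The main motivation for such results is to find out which Bayes classifier is selected by \eqref{eq:AT} as $\eps\to0$. In \cite[Theorem 2.5]{BS} the limit is shown to minimize the limiting perimeter, provided that a source condition holds. This condition asks for a recovery sequence with volume error $o(\eps)$. Without it, the Gamma-limit of the rescaled risk was left open \cite[Section 4.2]{BS}. When the Bayes classifier is unique and non-degenerate, convergence rates in the Hausdorff distance are available \cite{MM,MMS}.

We show here that bounded variation of the densities suffices for Gamma-convergence, for every norm and every number of classes. This covers, for instance, Gaussian mixtures on $\R^d$, uniform distributions on bounded sets of finite perimeter, and densities with singularities $|x|^{-a}$, $0<a<d-1$. We also show that no weaker $L^1$ modulus of continuity suffices. Finally, we compute the Gamma-limit of the rescaled risk, assuming only that $\max_i\rho_i$ has bounded variation. It differs in general from the candidate in \cite{BS}. The reason is that a Bayes classifier has a recovery sequence with volume error $o(\eps)$ exactly when the densities do not jump on its boundary.

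Our proofs of compactness and of the lower bound adapt the distance function argument of \cite{CLL,BS} and the slicing argument of \cite{BS}. The upper bound in \cite{BS} smooths the interface first and discards small pieces of it using the $L^\infty$ bound. This is not available here, where sets of finite energy need not even have finite perimeter. We keep from \cite{BS} the idea of moving the interface to its cheaper side, but carry it out by a plurality vote in balls of radius comparable to $\eps$, similar to one step of threshold dynamics \cite{MBO}. The Poincar\'e inequality bounds the energy of the vote locally by a fixed finite measure. The sharp bound then follows from a blow-up and Fatou's lemma.

Section~\ref{sec:main} contains the notation and the statements. Compactness, Gamma-convergence, and optimality are proved in Section~\ref{sec:gamma}. Section~\ref{sec:appl} deals with the total variation and with adversarial training.

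\section{Setup and main results}\label{sec:main}

\subsection{Notation}

\paragraph{Norms and balls}
We fix $d\geq1$ and a norm $\|\cdot\|$ on $\R^d$, with dual norm $\|\cdot\|_*$. The open balls $B(x,r)$ and the distance $\dist$ refer to this norm. The Euclidean norm is $|\cdot|$. Unit normals and the Hausdorff measure $\H^{d-1}$ are Euclidean. The letter $c$ stands for constants depending only on $d$ and the norm.

\paragraph{Measures and partitions}
The feature space $\Omega\subset\R^d$ is any Borel set, and $K\geq2$. The densities $\br=(\rho_i)_{i\in\Y}$ are non-negative functions in $L^1(\R^d)$ which vanish outside $\Omega$. Their total mass plays no role. We write $\rho_i(E):=\int_E\rho_i\de x$ and
\[
\bar\rho:=\max_{i\in\Y}\rho_i .
\]
A partition $\bA=(A_i)_{i\in\Y}$ is a Borel partition of $\R^d$. None of our functionals depends on the labels outside $\Omega$. For $K=2$ we identify $\bA$ with $A_1$. Convergence of partitions in $L^1_{loc}(\R^d)$, $L^1(\Omega)$, or $L^1(\bar\rho)$ means convergence of all $\chi_{A_i}$. Each of these implies convergence in the pseudo-metric
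\[
d_{\br}(\bA,\bA'):=\sum_i\rho_i(A_i\triangle A_i'),
\]
which is the $L^1(\mu)$ distance between the $0$-$1$-losses of the two classifiers.

\paragraph{Boundaries and traces}
Our reference for $BV$ functions is \cite{AFP}. The blow-up of a function $u$ at $z$ is the limit of $u(z+r\,\cdot)$ in $L^1_{loc}(\R^d)$ as $r\to0$, if it exists. For a Borel set $A$ we let $\partial^*A$ be the Borel set of points at which $\chi_A$ blows up to the indicator of a half-space, and $\nu_A$ the inner unit normal of this half-space. If $A$ has finite perimeter, this is the reduced boundary up to an $\H^{d-1}$-null set. For a partition we put $\nu_i:=\nu_{A_i}$. If $u\in BV(\R^d)$, then at $\H^{d-1}$-a.e.\ $z$ the trace
\[
u^{\nu}(z):=\lim_{r\to0}\intbar_{B(z,r)\cap\{(y-z)\cdot\nu>0\}}u\de y
\]
exists for all unit vectors $\nu$. On a surface with normal $\nu$ we write $u^-:=\min\{u^\nu,u^{-\nu}\}$.

\subsection{Main results}

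The robust core of a set $A$ comes in an essential and a pointwise version,
\[
C_\eps(A):=\{x\in\R^d\st\L^d((B(x,\eps)\cap\Omega)\setminus A)=0\},\qquad
\tC_\eps(A):=\{x\in\R^d\st B(x,\eps)\cap\Omega\subset A\}.
\]
Both sets are closed, and $\tC_\eps(A)\subset C_\eps(A)$. The nonlocal perimeter is
\begin{equation}\label{eq:Pereps}
\Per_\eps(\bA;\br):=\frac1\eps\sum_i\rho_i\big(A_i\setminus C_\eps(A_i)\big)
=\frac1\eps\sum_i\int_\Omega\Big(\chi_{A_i}(x)-\essinf_{B(x,\eps)\cap\Omega}\chi_{A_i}\Big)\rho_i(x)\de x .
\end{equation}
For $K=2$ and the Euclidean norm this is the functional of \cite{BS}. Replacing $C_\eps$ by $\tC_\eps$ defines $\tPer_\eps\geq\Per_\eps$. With the standard risk $\Risk_0(\bA):=\sum_i\rho_i(\R^d\setminus A_i)$ one has $\Risk_\eps=\Risk_0+\eps\tPer_\eps$.

Suppose that all $\rho_i$ lie in $BV(\R^d)$. We call $\bA$ \emph{admissible} if $\rho_i\chi_{A_i}\in BV(\R^d)$ for all $i$. Our first result shows that this notion takes the place of finite perimeter.

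\begin{theorem}[Compactness]\label{thm:compact}
Let $\rho_i\in BV(\R^d)$ for all $i$. If $\eps_k\to0$ and $\sup_k\Per_{\eps_k}(\bA^k;\br)<\infty$, then a subsequence of $(\bA^k)$ converges in $d_{\br}$ to an admissible partition.
\end{theorem}

For admissible $\bA$ we define, extending the decomposition in \cite[Remark 2.4]{BS},
\begin{equation}\label{eq:Per}
\begin{aligned}
\Per(\bA;\br):={}&\sum_i\int_{\partial^*A_i}\rho_i^-\,\|\nu_i\|_*\de\H^{d-1}\\
&+\sum_{i<j}\int_{\partial^*A_i\cap\partial^*A_j}\min\big\{(\rho_i^{\nu_i}-\rho_i^{-\nu_i})_+,\,(\rho_j^{\nu_j}-\rho_j^{-\nu_j})_+\big\}\|\nu_i\|_*\de\H^{d-1}.
\end{aligned}
\end{equation}
This number is finite by Lemma~\ref{lem:beta} below. For all other partitions we set $\Per(\bA;\br):=\infty$. The following is our main theorem.

\begin{theorem}[Gamma-convergence]\label{thm:gamma}
Let $\rho_i\in BV(\R^d)$ for all $i$.
\begin{enumerate}[label=(\roman*)]
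\item If $\eps_k\to0$ and $d_{\br}(\bA^k,\bA)\to0$, then $\Per(\bA;\br)\leq\liminf_k\Per_{\eps_k}(\bA^k;\br)$.
\item If $\Per(\bA;\br)<\infty$, there are partitions $\bA^\eps\to\bA$ in $L^1_{loc}(\R^d)$ such that $\tPer_\eps(\bA^\eps;\br)\to\Per(\bA;\br)$ and
\begin{equation}\label{eq:fast}
\sum_i\rho_i\big(\tC_\eps(A_i^\eps)\setminus A_i\big)=o(\eps).
\end{equation}
\end{enumerate}
In particular, $\Per_\eps(\cdot;\br)$ and $\tPer_\eps(\cdot;\br)$ Gamma-converge to $\Per(\cdot;\br)$ with respect to $d_{\br}$, $L^1(\bar\rho)$, $L^1_{loc}(\R^d)$, and, for bounded $\Omega$, $L^1(\Omega)$.
\end{theorem}

Property \eqref{eq:fast} is new even under \eqref{eq:BSassumptions}. The recovery sequence may relabel a layer of width of order $\eps$, but up to mass $o(\eps)$ the relabeled points are not robustly classified. This will replace the source condition.

\begin{remark}[The non-degenerate case]\label{rem:nondeg}
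Let $\Omega$ be a bounded Lipschitz domain and $\rho_i\in BV(\Omega)$, so that the extensions by zero lie in $BV(\R^d)$. If all $A_i$ have finite perimeter in $\Omega$, then
\begin{equation}\label{eq:threeterm}
\Per(\bA;\br)=\sum_{i<j}\int_{\partial^*A_i\cap\partial^*A_j\cap\Omega}
\min\big\{\rho_i^{\nu_i}+\rho_j^{-\nu_i},\ \rho_i^{-\nu_i}+\rho_j^{-\nu_i},\ \rho_i^{\nu_i}+\rho_j^{\nu_i}\big\}\|\nu_i\|_*\de\H^{d-1}.
\end{equation}
If in addition
\begin{equation}\label{eq:nondeg}
\essinf_\Omega\,(\rho_i+\rho_j)>0\qquad\text{for all }i\neq j,
\end{equation}
then $\Per(\bA;\br)=\infty$ for all other partitions, and convergence in $d_{\br}$ is convergence in $L^1(\Omega)$. We verify these claims in Section~\ref{sec:aux}. Thus Theorems~\ref{thm:compact} and~\ref{thm:gamma} contain \cite[Theorems 2.1 and 2.3]{BS}.
\end{remark}

We turn to adversarial training. Let $\Risk_\eps^*:=\inf\Risk_\eps$ for $\eps\geq0$. A Bayes classifier is a minimizer of $\Risk_0$, that is, a partition with $\rho_i=\bar\rho$ a.e.\ on $A_i$ for all $i$. Define
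\[
J_\eps(\bA):=\frac{\Risk_\eps(\bA)-\Risk_0^*}{\eps},\qquad
J(\bA):=\sum_i\int_{\partial^*A_i}\bar\rho^{\,-}\|\nu_i\|_*\de\H^{d-1}.
\]
The formula for $J$ applies if $\bA$ is a Bayes classifier with $\bar\rho\chi_{A_i}\in BV(\R^d)$ for all $i$. Otherwise $J(\bA):=\infty$.

\begin{theorem}[Convergence of adversarial training]\label{thm:AT}
Assume only that $\bar\rho\in BV(\R^d)$. Then $J_\eps$ Gamma-converges to $J$ in $L^1(\bar\rho)$, and
\[
\lim_{\eps\to0}\frac{\Risk_\eps^*-\Risk_0^*}{\eps}=\min J\in[0,\infty].
\]
If this limit is finite, $\eps_k\to0$, and $\Risk_{\eps_k}(\bA^k)\leq\Risk^*_{\eps_k}+o(\eps_k)$, then a subsequence of $(\bA^k)$ converges in $L^1(\bar\rho)$ to a minimizer of $J$.
\end{theorem}

\begin{example}\label{ex:selection}
Let $\Omega=(-2,2)$ with the usual norm, and let
\[
(\rho_0,\rho_1)(x)=\begin{cases}(12,0)&x\in(-2,-1),\\(7+|x|,\,7+|x|)&x\in(-1,1),\\(0,12)&x\in(1,2).\end{cases}
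\]
These densities satisfy \eqref{eq:BSassumptions}. Every Bayes classifier of finite perimeter changes its label at least once in $[-1,1]$. A change at $a$ contributes $14+2|a|$ to $J$, so adversarial training converges to $A_1=(0,2)$. The contribution to $\Per(\cdot;\br)$ is the same for $|a|<1$, but it equals $\min\{20,12,16\}=12$ for $a=\pm1$. The Bayes classifiers which minimize $\Per(\cdot;\br)$ are therefore $(-1,2)$ and $(1,2)$. Hence the conclusion of \cite[Theorem 2.5]{BS} fails if the source condition is dropped.
\end{example}

One may ask whether any regularity of the densities is needed. Consider the condition
\begin{equation}\label{eq:modulus}
\|\rho_i(\cdot+h)-\rho_i\|_{L^1(\R^d)}\leq\omega(|h|)\qquad\text{for all $i$ and all small }h\neq0 .
\end{equation}
If $\liminf_{r\to0}\omega(r)/r<\infty$, it implies $\rho_i\in BV(\R^d)$, and the theorems above apply. For every other $\omega$ Gamma-convergence can fail.

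\begin{theorem}[Optimality]\label{thm:sharp}
Let $K=2$ and $\Omega=(-1,1)^d$ with the Euclidean norm, and suppose $\omega(r)/r\to\infty$ as $r\to0$. There are densities satisfying \eqref{eq:modulus}, with $\rho_0+\rho_1=1$ and $\frac14\leq\rho_i\leq\frac34$ in $\Omega$, such that neither $\Per_\eps(\cdot;\br)$ nor $J_\eps$ has a Gamma-limit in $L^1(\Omega)$ as $\eps\to0$. Moreover, $(\Risk^*_\eps-\Risk_0^*)/\eps$ does not converge.
\end{theorem}

The choice $\omega(r)=r\log(1/r)$ gives counterexamples which lie in $W^{s,1}$ for all $s<1$. The theorem does not say that bounded variation is necessary for a given $\br$. Indeed, Corollary~\ref{cor:uniform} extends our results to non-degenerate continuous densities, as considered in \cite{LKGB}.

\subsection{Reformulations of the energies}\label{sec:aux}

For a partition $\bA$ let $C_i:=C_\eps(A_i)$ and $O_i:=C_i+B(0,\eps)$. The open set $O_i$ is a countable union of balls $B(x,\eps)$ with $x\in C_i$. Hence
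\begin{equation}\label{eq:inclusion}
C_i\cap\Omega\subset O_i\cap\Omega\subset A_i\qquad\text{up to $\L^d$-null sets.}
\end{equation}
Next, $\Risk_0(\bA)-\Risk_0^*=\sum_i\int_{A_i}(\bar\rho-\rho_i)\de x$. For $\lambda\geq0$ put $\rho_i^\lambda:=\rho_i+\lambda(\bar\rho-\rho_i)$. Splitting $A_i$ into its core and the rest gives
\begin{equation}\label{eq:identity}
J_\eps^\lambda(\bA):=\tPer_\eps(\bA;\br)+\lambda\frac{\Risk_0(\bA)-\Risk_0^*}{\eps}
=\tPer_\eps(\bA;\br^\lambda)+\frac\lambda\eps\sum_i\int_{\tC_\eps(A_i)}(\bar\rho-\rho_i)\de x .
\end{equation}
Note that $J_\eps^1=J_\eps$ and $\br^1=(\bar\rho,\dots,\bar\rho)$.

Now let $\rho_i\in BV(\R^d)$ and let $\bA$ be admissible. In place of the sets $A_i$ we work with the list $\U$ of the $2K$ non-negative $BV$ functions
\[
v_i:=\rho_i\chi_{A_i},\qquad w_i:=\rho_i(1-\chi_{A_i}),
\]
and with the finite measure $\tau:=\sum_{u\in\U}|Du|$. Let $Z$ be the set of Lebesgue points of the vector $(u)_{u\in\U}$, and let $S$ be its jump set, with Borel unit normal $\nu$. At $z\in Z$ each $u\in\U$ blows up to a constant $\tilde u(z)$. At $z\in S$ it blows up to $u^{\pm\nu}(z)$ on the half-spaces $H^\pm:=\{y\st\pm y\cdot\nu(z)>0\}$. We use three standard facts.
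\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The complement of $Z\cup S$ is null for $\H^{d-1}$ and for $\tau$. The set $S$ is countably rectifiable, and on $S$ we have $\tau=\Theta\H^{d-1}$ with $\Theta:=\sum_{u\in\U}|u^\nu-u^{-\nu}|>0$ \cite[Lemma 3.76, Theorems 3.77 and 3.78]{AFP}.
\item\label{F2} For $u\in\U$, the set $Z_u:=\{z\in Z\st\tilde u(z)=0\}$ is $|Du|$-null \cite[Proposition 3.92]{AFP}.
\item\label{F3} For $\H^{d-1}$-a.e.\ $z\in S$, the measures $r^{1-d}\tau(z+r\,\cdot)$ converge locally weakly-$*$ as $r\to0$ to $\Theta(z)\H^{d-1}$ restricted to $\nu(z)^\perp$ \cite[Theorems 2.56 and 2.83]{AFP}.
\end{enumerate}
Since $v_i$ vanishes outside $A_i$ and $w_i$ vanishes on $A_i$, at $z\in S$ we have
\begin{equation}\label{eq:density}
v_i^{\pm\nu}>0\ \Rightarrow\ A_i\text{ has density $1$ in }z+H^\pm,\qquad
w_i^{\pm\nu}>0\ \Rightarrow\ A_i\text{ has density $0$ in }z+H^\pm .
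\end{equation}
In particular, on each side at most one $v_i$ has a positive trace, and then the trace of $w_i$ on that side is zero. We can therefore define on $S$
\begin{align*}
(p,p')&:=(v_i^{\nu},w_i^{-\nu})=(\rho_i^\nu,\rho_i^{-\nu})&&\text{if some label $i$ has }v_i^\nu>0=v_i^{-\nu},\\
(q,q')&:=(v_j^{-\nu},w_j^{\nu})=(\rho_j^{-\nu},\rho_j^{\nu})&&\text{if some label $j$ has }v_j^{-\nu}>0=v_j^{\nu}.
\end{align*}
If there is no such label, the pair is $(0,0)$. The surface tension is
\begin{equation}\label{eq:beta}
\beta:=\min\{p+q,\ p'+q,\ p+q'\}=\min\{p,p'\}+\min\{q,q'\}+\min\{(p-p')_+,(q-q')_+\}.
\end{equation}
It does not depend on the orientation of $\nu$, and $\beta\leq p+q\leq\Theta$.

\begin{lemma}\label{lem:beta}
For admissible $\bA$ we have $\Per(\bA;\br)=\int_S\beta\|\nu\|_*\de\H^{d-1}<\infty$.
\end{lemma}

\begin{proof}
We compare the integrands at a point $z\in Z\cup S$. Suppose that $z\in\partial^*A_i$ and that a term of \eqref{eq:Per} involving $i$ is non-zero at $z$. Then $\rho_i^{\nu_i}(z)>0$. If $z$ were in $Z$, one of $\tilde v_i(z),\tilde w_i(z)$ would be positive, and $A_i$ would have density $1$ or $0$ at $z$. So $z\in S$, and \eqref{eq:density} forces $\nu_i=\pm\nu$. According to the sign, $i$ is the label which defines $(p,p')$ or $(q,q')$.

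Conversely, let $z\in S$. By \eqref{eq:density}, $p,p'>0$ implies $z\in\partial^*A_i$, and $q,q'>0$ implies $z\in\partial^*A_j$. Likewise $p,q>0$ implies $i\neq j$ and $z\in\partial^*A_i\cap\partial^*A_j$. In these cases $\nu_i=\nu$ and $\nu_j=-\nu$, respectively. Hence the non-zero terms of \eqref{eq:Per} at $z$ are exactly the non-zero terms on the right of \eqref{eq:beta}, multiplied by $\|\nu\|_*$. Finiteness follows from $\beta\leq\Theta$.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:nondeg}]
Let the $A_i$ have finite perimeter in $\Omega$. Then $\H^{d-1}$-a.e.\ point of $\partial^*A_i\cap\Omega$ lies in exactly one other $\partial^*A_j$, with $\nu_j=-\nu_i$ \cite[Theorem 4.17]{AFP}. If $\bA$ is admissible, then $\beta=0$ a.e.\ on $S\cap\partial\Omega$, because all outer traces vanish. So the algebraic identity in \eqref{eq:beta} turns \eqref{eq:Per} into \eqref{eq:threeterm}. If the right side of \eqref{eq:threeterm} is finite, then
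\[
\int_{\partial^*A_i\cap\Omega}\rho_i^{\nu_i}\de\H^{d-1}\leq\int_{\partial^*A_i\cap\Omega}\rho_i^-\de\H^{d-1}+|D\rho_i|(\Omega)<\infty,
\]
and $\bA$ is admissible by \cite[Theorem 3.84]{AFP}. Thus \eqref{eq:threeterm} holds in $[0,\infty]$.

Now let $\rho_i+\rho_j\geq\kappa>0$ in $\Omega$ for $i\neq j$. Then $\kappa\chi_{A_i}=\min\{\kappa,\min_{j\neq i}(v_i+w_j)\}$ in $\Omega$, so admissible partitions have finite perimeter in $\Omega$. Finally, $\sum_i\rho_i\chi_{A_i\triangle A_i'}\geq\kappa$ at the points of $\Omega$ where $\bA$ and $\bA'$ differ. This gives the claim about the topology.
\end{proof}

\section{Gamma-convergence and compactness}\label{sec:gamma}

\subsection{Compactness}

We use the truncated distance functions of \cite{CLL,BS}. Multiplying them by the density removes the need for a lower bound.

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Let $C_i^k$ and $O_i^k$ be the sets in \eqref{eq:inclusion} for $\bA^k$ and $\eps_k$. Put $u_i^k:=(1-\dist(\cdot,C_i^k)/\eps_k)_+$, with $u_i^k=0$ if $C_i^k$ is empty. This function is Lipschitz, equals $1$ on $C_i^k$, and vanishes outside $O_i^k$. By \eqref{eq:inclusion},
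\[
\rho_i|u_i^k-\chi_{A_i^k}|\leq\rho_i\chi_{A_i^k\setminus C_i^k},\qquad
\rho_i|\nabla u_i^k|\leq\frac{c}{\eps_k}\rho_i\chi_{A_i^k\setminus C_i^k}\qquad\text{a.e.}
\]
Hence $\rho_iu_i^k-\rho_i\chi_{A_i^k}\to0$ in $L^1(\R^d)$, and the product rule gives
\[
|D(\rho_iu_i^k)|(\R^d)\leq|D\rho_i|(\R^d)+c\Per_{\eps_k}(\bA^k;\br).
\]
Since $0\leq\rho_iu_i^k\leq\rho_i\in L^1(\R^d)$, compactness in $BV$ yields a subsequence along which $\rho_i\chi_{A_i^k}\to v_i\in BV(\R^d)$ in $L^1(\R^d)$ and a.e., for every $i$. Let $A_i$ be the set of $x$ for which $i$ is the smallest label that $x$ receives infinitely often along this subsequence. For a.e.\ $x\in A_i$ we then have $v_i(x)=\rho_i(x)$ and $v_j(x)=0$ for $j\neq i$. So $v_i=\rho_i\chi_{A_i}$ for all $i$.
\end{proof}

\subsection{Liminf bound}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}(i)]
We may assume that the $\liminf$ is a finite limit. By Theorem~\ref{thm:compact}, $\bA$ is admissible. With $C_i^k$ and $O_i^k$ as above, \eqref{eq:inclusion} and the energy bound give
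\begin{equation}\label{eq:coreconv}
\rho_i\chi_{C_i^k}\to v_i\ \text{ and }\ \rho_i\chi_{O_i^k}\to v_i\ \text{ in }L^1,\qquad
\bar\rho=0\ \text{ a.e.\ on }O_i^k\cap O_j^k\ \text{ for }i\neq j.
\end{equation}
The measure
\[
E_k(U):=\frac1{\eps_k}\sum_i\rho_i\big(U\cap O_i^k\setminus C_i^k\big)
\]
has total mass at most $\Per_{\eps_k}(\bA^k;\br)$.

\textbf{Step 1: One dimension.}
Here we work on $\R$. We use only \eqref{eq:coreconv} and the facts that $C_i^k$ is closed, $O_i^k$ is open, and $C_i^k+(-\eps_k,\eps_k)\subset O_i^k$. We claim that
\begin{equation}\label{eq:1d}
\liminf_kE_k(U)\geq\sum_{z\in S\cap U}\beta(z)\qquad\text{for all open }U\subset\R.
\end{equation}
Finitely many points have disjoint neighborhoods, so it suffices to treat one point, say $z=0$ with $\nu=1$. Fix $\kappa\in(0,1)$. Choose $(-r,r)\subset U$ so small that on $(-r,0)$ and on $(0,r)$ every $u\in\U$ is a.e.\ at least $1-\kappa$ times its one-sided limit at $0$. The same is then true of every $\rho_i$.

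Suppose first that $q=0$, so that $\beta=\min\{p,p'\}$. We may assume $p,p'>0$, with associated label $i$. Then $\rho_i\geq(1-\kappa)\beta$ on $(-r,r)$, and $A_i\cap(-r,r)=(0,r)$ up to a null set. By \eqref{eq:coreconv}, for large $k$ there are $t_-\in(-r,0)\setminus O_i^k$ and $t_+\in(0,r)\cap C_i^k$. Let $b:=\min(C_i^k\cap[t_-,t_+])$. Then $b-\eps_k\geq t_-$ and $(b-\eps_k,b)\subset O_i^k\setminus C_i^k$. Therefore $E_k((-r,r))\geq(1-\kappa)\beta$. The case $p=0$ is symmetric.

Now let $p,q>0$, with labels $i\neq j$. Then $\bar\rho>0$ a.e.\ on $(-r,r)$, so the open sets $O_i^k$ and $O_j^k$ are disjoint there. For large $k$ there are $t_-\in(-r,0)\cap C_j^k$ and $t_+\in(0,r)\cap C_i^k$. Put
\begin{equation}\label{eq:gap}
b:=\min(C_i^k\cap[t_-,t_+]),\qquad a:=\max(C_j^k\cap[t_-,b]).
\end{equation}
The interval $(a,b)$ meets neither core. Its length is at least $2\eps_k$, since otherwise its midpoint would lie in $O_i^k\cap O_j^k$. Thus
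\[
(a,a+\eps_k)\subset O_j^k\setminus C_j^k,\qquad(b-\eps_k,b)\subset O_i^k\setminus C_i^k .
\]
If $a+b\leq0$, the first interval lies in $(-r,0)$, and $E_k((-r,r))\geq(1-\kappa)(q+\min\{p,p'\})$. Otherwise the second lies in $(0,r)$, and $E_k((-r,r))\geq(1-\kappa)(p+\min\{q,q'\})$. Both bounds are at least $(1-\kappa)\beta$. Letting $\kappa\to0$ proves \eqref{eq:1d}.

\textbf{Step 2: Slicing.}
Fix $\zeta$ with $\|\zeta\|=1$ and consider the lines $t\mapsto y+t\zeta$, $y\in\zeta^\perp$. After passing to a subsequence, \eqref{eq:coreconv} holds on almost every line. By \cite[Theorem 3.108]{AFP}, on almost every line the vector $(u)_{u\in\U}$ has bounded variation, its jump set is the section of $S$, and its one-sided limits there are the two traces. So Step 1 applies on these lines with the same $\beta$. For open $U\subset\R^d$, Fubini's theorem, Fatou's lemma, and the area formula give
\begin{equation}\label{eq:sliced}
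\liminf_kE_k(U)\geq|\zeta|\int_{\zeta^\perp}\ \sum_{z\in S\cap U\cap(y+\R\zeta)}\beta(z)\de\H^{d-1}(y)=\int_{S\cap U}\beta\,|\zeta\cdot\nu|\de\H^{d-1}.
\end{equation}
Given $\kappa\in(0,1)$, split $S$ into Borel sets $S_1,\dots,S_n$ such that $|\zeta_l\cdot\nu|\geq(1-\kappa)\|\nu\|_*$ on $S_l$ for some $\zeta_l$ with $\|\zeta_l\|=1$. Any compact sets $S_l'\subset S_l$ have pairwise disjoint open neighborhoods $U_l$. Adding \eqref{eq:sliced} for the pairs $(\zeta_l,U_l)$, we obtain
\[
\lim_k\Per_{\eps_k}(\bA^k;\br)\geq(1-\kappa)\sum_l\int_{S_l'}\beta\|\nu\|_*\de\H^{d-1}.
\]
We conclude by inner regularity and Lemma~\ref{lem:beta}, letting $\kappa\to0$.
\end{proof}

\subsection{Limsup bound}

Fix an admissible partition $\bA$. We treat both assertions of Theorem~\ref{thm:gamma}(ii) at once by means of
\begin{equation}\label{eq:F}
F_\eps(\bA';\br):=\tPer_\eps(\bA';\br)+\frac1\eps\sum_i\rho_i\big(\tC_\eps(A_i')\setminus A_i\big)
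=\frac1\eps\sum_i\rho_i\big(A_i'\setminus(A_i\cap\tC_\eps(A_i'))\big).
\end{equation}
In view of part (i), it suffices to prove the following statement.

\begin{theorem}\label{thm:limsup}
There are partitions $\bA^\eps\to\bA$ in $L^1_{loc}(\R^d)$ with $\limsup_{\eps\to0}F_\eps(\bA^\eps;\br)\leq\Per(\bA;\br)$.
\end{theorem}

After describing the construction, we proceed in three steps.
\begin{enumerate}
\item We bound the energy by $\int f_\eps\de\tau$ with uniformly bounded functions $f_\eps$.
\item We show that the Lebesgue points $Z$ contribute nothing in the limit.
\item We bound $\limsup f_\eps$ pointwise on $S$ by a blow-up.
\end{enumerate}

Define $s:S\to\{-1,0,1\}$ as follows. Put $s=0$ if $\beta=p+q$, put $s=1$ if $\beta=p'+q<p+q$, and put $s=-1$ in the remaining case. The ideal shift is the Borel field $\xi^*:=s\|\nu\|_*\nu$. It satisfies $\|\xi^*\|\leq M:=\max_{|n|=1}\|n\|\|n\|_*$. Set $R:=M+3$.

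Fix $\delta\in(0,\frac12)$ and a continuous field $\xi:\R^d\to\R^d$ with $\|\xi\|\leq M$. The \emph{voting ball} of $x$ is $B(x+\eps\xi(x),\delta\eps)$. Let $a_\eps(x)$ be the label $i$ for which $A_i$ has the largest Lebesgue measure in this ball, with ties resolved in favor of the smallest label. The sets $A_i^\eps:=\{a_\eps=i\}$ form a Borel partition. At a point of density one of $A_i$ we have $a_\eps=i$ for small $\eps$. Hence $\bA^\eps\to\bA$ in $L^1_{loc}(\R^d)$.

Let $N_\eps$ be the open set of all $x$ such that $a_\eps$ is not constant on $B(x,\eps)$. A point of $A_i^\eps$ which is counted in \eqref{eq:F} lies either outside $A_i$ or in $A_i\cap N_\eps$. Therefore
\begin{equation}\label{eq:e}
F_\eps(\bA^\eps;\br)\leq\frac1\eps\int_{\R^d}e_\eps\de x,\qquad
e_\eps(x):=w_{a_\eps(x)}(x)+v_{a_\eps(x)}(x)\chi_{N_\eps}(x).
\end{equation}
We introduce the following averages, where $\sigma$ is any finite measure and $0/0:=0$:
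\[
g_\eps(x):=\frac1\eps\intbar_{B(x,\eps)}e_\eps\de y,\qquad
\sigma^\eps(x):=\frac{\sigma(B(x,R\eps))}{\L^d(B(0,R\eps))},\qquad
f_\eps(z):=\intbar_{B(z,R\eps)}\frac{g_\eps}{\tau^\eps}\de x .
\]
Finally, let $\U_\eps(x)$ consist of those $u\in\U$ which vanish on at least the fraction $\theta:=(\delta/R)^d/K$ of $B(x,R\eps)$.

\begin{lemma}\label{lem:dom}
There is a constant $\Lambda$, depending only on $d$, $K$, $\delta$, and the norm, such that
\begin{equation}\label{eq:dom}
g_\eps(x)\leq\Lambda\sum_{u\in\U_\eps(x)}|Du|^\eps(x)\leq\Lambda\tau^\eps(x)\qquad\text{for all }x\in\R^d.
\end{equation}
Consequently $0\leq f_\eps\leq\Lambda$ and $F_\eps(\bA^\eps;\br)\leq\int f_\eps\de\tau$.
\end{lemma}

\begin{proof}
The ball $B:=B(x,R\eps)$ contains the voting balls of all points of $B(x,2\eps)$. So if a label $l$ wins the vote at such a point, $A_l$ fills at least the fraction $\theta$ of $B$. Let $y\in B(x,\eps)$ and $i=a_\eps(y)$. As $w_i$ vanishes on $A_i$, we get $w_i\in\U_\eps(x)$. If $y\in N_\eps$, some label $j\neq i$ wins at a point of $B(x,2\eps)$. As $v_i$ vanishes on $A_j$, we then also get $v_i\in\U_\eps(x)$. Thus $e_\eps\leq\sum_{u\in\U_\eps(x)}u$ on $B(x,\eps)$.

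If $u\in\U_\eps(x)$ has mean value $u_B$ on $B$, the Poincar\'e inequality gives
\[
\theta\int_Bu\de y\leq u_B\,\L^d(B\cap\{u=0\})\leq\int_B|u-u_B|\de y\leq cR\eps|Du|(B).
\]
This proves \eqref{eq:dom}. By Fubini's theorem, $\frac1\eps\int e_\eps\de x=\int g_\eps\de x=\int(g_\eps/\tau^\eps)\,\tau^\eps\de x=\int f_\eps\de\tau$.
\end{proof}

\begin{lemma}\label{lem:diffuse}
We have $\int_Zf_\eps\de\tau\to0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Let $z\in Z$. If $\tilde u(z)>0$, then $\{u=0\}$ has density zero at $z$. For small $\eps$ this implies $u\notin\U_\eps(x)$ for all $x\in B(z,R\eps)$. So, for $\eps$ below a threshold depending on $z$, \eqref{eq:dom} yields
\[
f_\eps(z)\leq\Lambda\sum_{u\in\U}\chi_{Z_u}(z)f_\eps^u(z),\qquad f_\eps^u(z):=\intbar_{B(z,R\eps)}\frac{|Du|^\eps}{\tau^\eps}\de x .
\]
The points of $Z$ where this inequality fails contribute $o(1)$ to the integral, by dominated convergence. It remains to show $\int_{Z_u}f_\eps^u\de\tau\to0$. Let $\sigma$ be the restriction of $\tau$ to $Z_u$. Since $\sigma\leq\tau$ and $|Du|\leq\tau$, Fubini's theorem gives
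\[
\int_{Z_u}f_\eps^u\de\tau=\int_{\R^d}\frac{\sigma^\eps\,|Du|^\eps}{\tau^\eps}\de x\leq\int_{\R^d}\min\{\sigma^\eps,|Du|^\eps\}\de x .
\]
By \ref{F2}, $\sigma$ and $|Du|$ are mutually singular. Given $\kappa>0$, choose two disjoint compact sets which carry all but $\kappa$ of their respective masses. For small $\eps$ no ball of radius $R\eps$ meets both sets, and then the last integral is at most $2\kappa$.
\end{proof}

\begin{lemma}\label{lem:jump}
Let $z\in S$ be a point at which \ref{F3} holds and $\xi(z)=\xi^*(z)$. Then
\[
\limsup_{\eps\to0}f_\eps(z)\leq\|\nu(z)\|_*\Big(\frac{\beta(z)}{\Theta(z)}+6\delta\Big).
\]
\end{lemma}

\begin{proof}
We use the coordinates $x=z+\eps y$ and the height $t(y):=y\cdot\nu/\|\nu\|_*$. Note that $t$ maps $B(0,r)$ onto $(-r,r)$ and that $t(\xi(z))=s$.

\textbf{Step 1: The outcome of the vote.}
Let $\|y\|<R+2$. By continuity of $\xi$, for small $\eps$ the rescaled voting ball of $y$ lies between the heights $t(y)+s\pm2\delta$. It has radius $\delta$ and stays in a fixed bounded set, and the winner fills at least the fraction $1/K$ of it. So \eqref{eq:density} implies the following for small $\eps$, all $\|y\|<R+2$, and $l:=a_\eps(z+\eps y)$.
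\begin{enumerate}[label=(\alph*)]
\item At least one of $w_l^\nu,w_l^{-\nu}$ is zero. If $\pm(t(y)+s)>2\delta$, then $w_l^{\pm\nu}=0$.
\item If $\pm(t(y)+s)>2\delta$ and $v_i^{\pm\nu}>0$ for some $i$, then $l=i$.
\end{enumerate}

\textbf{Step 2: A one-dimensional profile.}
Let $\hat e_\eps(y)$ be obtained from $e_\eps(z+\eps y)$ by replacing every $u\in\U$ with its blow-up, keeping $a_\eps$ and $N_\eps$. The difference of the two functions tends to zero in $L^1(B(0,R+1))$. We claim that there is a bounded function $\Phi\geq0$ on $\R$ such that, for small $\eps$,
\begin{equation}\label{eq:profile}
\hat e_\eps(y)\leq\Phi(t(y))\ \text{ for a.e.\ }y\in B(0,R+1),\qquad\int_\R\Phi\de t\leq\beta+6\delta\Theta .
\end{equation}
If both traces of some $v_i$ are positive, then $A_i$ has density one at $z$, the label $i$ wins on all of $B(0,R+2)$, and $w_i^{\pm\nu}=0$. In this case $\Phi=0$ works.

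Otherwise each $v_l$ has a zero trace. Together with (a) this shows that both terms of $\hat e_\eps$ are bounded by the corresponding jumps, so $\hat e_\eps\leq\Theta$. Moreover, the blow-up of each $v_l$ is at most $p$ on $H^+$ and at most $q$ on $H^-$.

Let $s=0$. For $t>2\delta$ the $w$-term in \eqref{eq:e} vanishes by (a), and the $v$-term is at most $p$. If $p>0$, then (b) shows that $N_\eps$ has no points with $t\geq1+2\delta$. The same argument applies to $t<-2\delta$. So we can take
\[
\Phi=p\chi_{(2\delta,1+2\delta)}+\Theta\chi_{[-2\delta,2\delta]}+q\chi_{(-1-2\delta,-2\delta)} .
\]

Let $s=1$. Then $p>0$, and by (b) the associated label $i$ wins for $t>-1+2\delta$. Thus $N_\eps$ has no points with $t\geq2\delta$, and there $\hat e_\eps=w_i^\nu=0$. For $-1+2\delta<t<0$ we have $\hat e_\eps\leq w_i^{-\nu}+v_i^{-\nu}=p'$. For $t<-1-2\delta$ we argue as in the case $s=0$. So we can take
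\[
\Phi=\Theta\chi_{[0,2\delta]}+p'\chi_{(-1,0)}+\Theta\chi_{[-1-2\delta,-1+2\delta]}+q\chi_{(-2-2\delta,-1-2\delta)} .
\]
The case $s=-1$ is symmetric. This proves \eqref{eq:profile}.

\textbf{Step 3: Passage to the limit.}
Define
\[
\bar\Phi(r):=\intbar_{B(0,1)}\Phi(r+t(y))\de y,\qquad m(r):=\frac{\H^{d-1}(B(0,R)\cap\{t=r\})}{\L^d(B(0,R))}.
\]
Then $\int\bar\Phi=\int\Phi$, and $m$ is even and positive on $(-R,R)$. Let $\|y\|<R$. Step 2, and \ref{F3} applied to the open set $B(y,R)$, give
\[
\limsup_{\eps\to0}\eps g_\eps(z+\eps y)\leq\bar\Phi(t(y)),\qquad\liminf_{\eps\to0}\eps\tau^\eps(z+\eps y)\geq\Theta\,m(t(y))>0 .
\]
Since $g_\eps/\tau^\eps\leq\Lambda$, we may apply Fatou's lemma to the upper limit. Integrating over the level sets of $t$, we find
\[
\limsup_{\eps\to0}f_\eps(z)\leq\intbar_{B(0,R)}\frac{\bar\Phi(t(y))}{\Theta\,m(t(y))}\de y
=\frac{\|\nu\|_*}{\Theta}\int_{-R}^R\bar\Phi\de r\leq\frac{\|\nu\|_*}{\Theta}(\beta+6\delta\Theta).\qedhere
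\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limsup}]
Fix $\delta$. The constant $\Lambda$ does not depend on $\xi$. By the theorems of Lusin and Tietze, followed by a radial truncation, there is a continuous field $\xi$ with $\|\xi\|\leq M$ and $\tau(S\cap\{\xi\neq\xi^*\})\leq\delta/\Lambda$. We combine Lemmas~\ref{lem:dom}--\ref{lem:jump} with \ref{F1} and Fatou's lemma for the bounded functions $f_\eps$:
\[
\limsup_{\eps\to0}F_\eps(\bA^\eps;\br)\leq\int_S(\beta+6\delta\Theta)\|\nu\|_*\de\H^{d-1}+\delta\leq\Per(\bA;\br)+c\delta\,\tau(S)+\delta .
\]
Since $L^1_{loc}(\R^d)$ is metrizable, a diagonal argument with $\delta\to0$ completes the proof.
\end{proof}

\subsection{Optimality of bounded variation}

The densities in our counterexample have a jump which slowly appears and disappears as one zooms in.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\textbf{Step 1: The densities.}
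Choose $1=r_1>r_2>\dots$ with $\log(r_k/r_{k+1})\geq k$ and such that, for $k\geq2$, $\omega(r)\geq k^2r$ on $(0,r_k]$. Let $\psi(r_k):=0$ for even $k$ and $\psi(r_k):=1$ for odd $k$, and interpolate affinely in $\log r$. Then $|r\psi'(r)|\leq1/k$ a.e.\ on $(0,r_k)$. It follows that
\begin{equation}\label{eq:slow}
\psi(r_kt)-\psi(r_k)\to0\qquad\text{as $k\to\infty$, for every }t>0.
\end{equation}
Put $\varphi(t):=\frac14\operatorname{sign}(t)\psi(|t|)$, and in $\Omega$ let $\rho_1:=\frac12+\varphi(x_1)$ and $\rho_0:=\frac12-\varphi(x_1)$.

Let $r_{k+1}<|h|\leq r_k$. Replacing $\varphi$ by zero on $(-|h|,|h|)$ changes $\rho_i$ by at most $c|h|$ in $L^1$ and produces a function of total variation at most $ck$ on $\R^d$. Hence $\|\rho_i(\cdot+h)-\rho_i\|_{L^1}\leq ck|h|$. For large $k$ this gives \eqref{eq:modulus}.

\textbf{Step 2: Reduction to lines.}
Let $\bA$ be one of the two partitions which cut $\Omega$ along $\{x_1=0\}$. Suppose that $\bA^\eps\to\bA$ in $L^1(\Omega)$ along a sequence $\eps\to0$, with $\Per_\eps(\bA^\eps;\br)$ bounded. The bound holds in particular if $J_\eps(\bA^\eps)$ is bounded. The cores $C_i=C_\eps(A_i^\eps)$ converge to $A_i$ in $L^1(\Omega)$ and, along a subsequence, on almost every line parallel to $e_1$. As in \eqref{eq:gap}, each such line eventually contains an interval $(a,b)\subset(-1,1)$ which misses both cores and whose endpoints lie in different cores. On the line the two cores are at least $2\eps$ apart, so $b-a\geq2\eps$. By \eqref{eq:inclusion}, the intervals $(a,a+\eps)$ and $(b-\eps,b)$ carry constant and different labels a.e. By Fatou's lemma, an asymptotic lower bound on these lines gives the same bound, multiplied by $2^{d-1}$, in $\Omega$.

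\textbf{Step 3: The perimeter.}
Let $A_1=\{x_1<0\}$. For $\eps=r_k$ with $k$ odd, \eqref{eq:slow} gives
\[
\Per_\eps(\bA;\br)=2^{d-1}\Big(1-2\intbar_0^\eps\varphi\de t\Big)\to\tfrac12\cdot2^{d-1}.
\]
Now let $\eps=r_k$ with $k$ even, and consider a line as in Step 2. If $b-a\geq4\eps$, the energy on the line is at least $1$, because $\rho_i\geq\frac14$. Otherwise it is at least
\[
1-\Big|\intbar_a^{a+\eps}\varphi\de t-\intbar_{b-\eps}^b\varphi\de t\Big|.
\]
Fix $T>4$. If $|a|\leq T\eps$, both averages are bounded in absolute value by $\frac1\eps\int_{|t|<(T+4)\eps}|\varphi|\de t$, which tends to zero by \eqref{eq:slow}. If $|a|>T\eps$, the bound $|t\varphi'(t)|\leq\frac14$ shows that they differ by at most $1/(T-4)$. As $T$ is arbitrary, the Gamma-$\liminf$ at $\bA$ along even $k$ is at least $2^{d-1}$. So no Gamma-limit exists.

\textbf{Step 4: The risk.}
Let $A_1=\{x_1>0\}$, the unique Bayes classifier. For $\eps=r_k$ with $k$ even,
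\[
J_\eps(\bA)=2^{d-1}\Big(1+2\intbar_0^\eps\varphi\de t\Big)\to2^{d-1}.
\]
Let $k$ be odd and let $\bA^\eps$ be as in Step 2. By \eqref{eq:identity} and $\tC_\eps\subset C_\eps$,
\[
\eps J_\eps(\bA^\eps)\geq\int_{\Omega\setminus(C_0\cup C_1)}\bar\rho\de x+\sum_i\int_{C_i}(\bar\rho-\rho_i)\de x .
\]
On each line one of the cores misses $(-\eps,\eps)$. By symmetry assume that it is $C_1$. On $(0,\eps)$ the integrand then equals $2\varphi$ on $C_0$ and $\frac12+\varphi$ elsewhere. The integral over the line is therefore at least $\frac12(b-a)+\int_0^\eps\varphi\de t\geq(\frac54-o(1))\eps$. So the Gamma-$\liminf$ at $\bA$ along odd $k$ is at least $\frac54\cdot2^{d-1}$, and $J_\eps$ has no Gamma-limit.

Since $\varphi\neq0$ a.e., every sequence with bounded $J_\eps$ converges to $\bA$ in $L^1(\Omega)$. Hence both bounds apply to $\inf J_\eps=(\Risk_\eps^*-\Risk_0^*)/\eps$ as well.
\end{proof}

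\section{Applications}\label{sec:appl}

\subsection{Gamma-convergence of the total variation}

For $K=2$ and a Borel function $u:\R^d\to[0,1]$ let
\[
\TV_\eps(u;\br):=\frac1\eps\int_\Omega\Big(\esssup_{B(x,\eps)\cap\Omega}u-u(x)\Big)\rho_0\de x+\frac1\eps\int_\Omega\Big(u(x)-\essinf_{B(x,\eps)\cap\Omega}u\Big)\rho_1\de x .
\]
This functional is convex, and by the layer cake formula it equals $\int_0^1\Per_\eps(\{u>t\};\br)\de t$. We pass from sets to functions by the argument of \cite[Proposition 3.5]{CGL}.

\begin{corollary}
If $\rho_0,\rho_1\in BV(\R^d)$, then $\TV_\eps(\cdot;\br)$ Gamma-converges in $L^1_{loc}(\R^d;[0,1])$ to $\TV(u;\br):=\int_0^1\Per(\{u>t\};\br)\de t$.
\end{corollary}

\begin{proof}
If $u_k\to u$, almost all level sets converge along a subsequence, and Fatou's lemma gives the lower bound. For the upper bound let $n\in\N$. By averaging, there is $r\in(0,1)$ such that the sets $U_l:=\{u>(l+r)/n\}$, $0\leq l<n$, satisfy $\frac1n\sum_l\Per(U_l;\br)\leq\TV(u;\br)$. The function $\frac1n\sum_l\chi_{U_l}$ differs from $u$ by at most $1/n$. Replace each $U_l$ by its recovery sequence, use convexity of $\TV_\eps$, and diagonalize in $n$.
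\end{proof}

\subsection{Asymptotics of adversarial training}

For $\lambda\geq0$ let $J^\lambda(\bA):=\Per(\bA;\br^\lambda)$ if $\bA$ is a Bayes classifier, and $J^\lambda(\bA):=\infty$ otherwise. If all densities are equal, the second sum in \eqref{eq:Per} vanishes, because $\nu_j=-\nu_i$. Hence $J^1=J$.

\begin{proof}[Proof of Theorem~\ref{thm:AT}]
More generally, we prove compactness and Gamma-convergence of $J_\eps^\lambda$ to $J^\lambda$ whenever $\lambda>0$ and all $\rho_i^\lambda$ lie in $BV(\R^d)$. We have $\min\{1,\lambda\}\bar\rho\leq\rho_i^\lambda\leq(1+\lambda)\bar\rho$, so convergence in $d_{\br^\lambda}$ is convergence in $L^1(\bar\rho)$.

By \eqref{eq:identity}, $J_\eps^\lambda\geq\Per_\eps(\cdot;\br^\lambda)$. A sequence with bounded $J_\eps^\lambda$ is therefore precompact by Theorem~\ref{thm:compact}. Its standard risks tend to $\Risk_0^*$, so every limit point is a Bayes classifier. Theorem~\ref{thm:gamma}(i) now gives the lower bound.

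For the upper bound let $J^\lambda(\bA)<\infty$, and take $\bA^\eps$ from Theorem~\ref{thm:gamma}(ii) for the densities $\br^\lambda$. Since $\bA$ is a Bayes classifier, $\lambda(\bar\rho-\rho_i)\leq\rho_i^\lambda(1-\chi_{A_i})$ a.e. By \eqref{eq:identity} and \eqref{eq:fast},
\[
J_\eps^\lambda(\bA^\eps)\leq\tPer_\eps(\bA^\eps;\br^\lambda)+\frac1\eps\sum_i\rho_i^\lambda\big(\tC_\eps(A_i^\eps)\setminus A_i\big)\longrightarrow J^\lambda(\bA).
\]
Convergence of the infima and of almost minimizers is the usual consequence of Gamma-convergence and compactness.
\end{proof}

One can also minimize $\Risk_0+\alpha\tPer_\eps$ with a weight $\alpha$ different from $\eps$, as in \cite[Section 4.2]{BS} and in the spirit of TRADES \cite{TRADES}. The next result shows that the selection rule of \cite{BS} is the correct one, with no source condition, in the regime $\eps\ll\alpha\ll1$.

\begin{proposition}\label{prop:regimes}
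Let $\rho_i\in BV(\R^d)$ for all $i$, and let $\alpha_\eps>0$ satisfy $\alpha_\eps\to0$ and $\eps/\alpha_\eps\to\lambda\in[0,\infty)$. Then $\tPer_\eps(\cdot;\br)+(\Risk_0-\Risk_0^*)/\alpha_\eps$ Gamma-converges to $J^\lambda$ in $L^1(\bar\rho)$, and sequences of bounded energy are precompact.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:compact}, a sequence $(\bA^k)$ of bounded energy has a subsequence converging in $d_{\br}$ to some $\bA$. Since $\Risk_0$ is $d_{\br}$-continuous and $\alpha_\eps\to0$, this limit is a Bayes classifier. Thus $\bar\rho(A_i\setminus A_i^k)=\rho_i(A_i\setminus A_i^k)\to0$ for all $i$. For partitions this means convergence in $L^1(\bar\rho)$.

For a Bayes classifier we have $\rho_i^\lambda\chi_{A_i}=\rho_i\chi_{A_i}$. So admissibility, $p$, and $q$ do not depend on $\lambda$, while $p'$ and $q'$ are affine in $\lambda$. As $\beta\leq p+q$, Lemma~\ref{lem:beta} and dominated convergence show that $\lambda\mapsto J^\lambda(\bA)$ is continuous on $[0,\infty)$ or identically infinite. Our functional is $J_\eps^{\eps/\alpha_\eps}$, and $J_\eps^{\lambda'}$ is non-decreasing in $\lambda'$. Comparison with fixed $\lambda'>\lambda$ and the previous proof give the upper bound. The lower bound follows by comparison with $\lambda'\in(0,\lambda)$ if $\lambda>0$, and from Theorem~\ref{thm:gamma}(i) if $\lambda=0$.
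\end{proof}

We can also determine exactly which sets have the fast recovery sequences required by the source conditions of \cite{BS}.

\begin{proposition}[Characterization of the source condition]\label{prop:source}
Let $K=2$, let $\Omega$ be a bounded Lipschitz domain, and let $\rho_0,\rho_1\in BV(\Omega)$ satisfy \eqref{eq:nondeg}. A partition with $\Per(\bA;\br)<\infty$ has a recovery sequence with $\L^d(\Omega\cap(A_1\triangle A_1^\eps))=o(\eps)$ if and only if
\begin{equation}\label{eq:source}
\rho_1^{\nu_1}\leq\rho_1^{-\nu_1}\quad\text{and}\quad\rho_0^{-\nu_1}\leq\rho_0^{\nu_1}\qquad\H^{d-1}\text{-a.e.\ on }\partial^*A_1\cap\Omega .
\end{equation}
For a Bayes classifier this holds if and only if all four traces coincide $\H^{d-1}$-a.e.\ on $\partial^*A_1\cap\Omega$.
\end{proposition}

\begin{proof}
By Remark~\ref{rem:nondeg}, the densities $\hat\rho_i:=\rho_i+\chi_{\Omega\setminus A_i}$ have bounded variation. Passing from $\br$ to $\hat\br$ keeps the first entry of the minimum in \eqref{eq:threeterm} and raises the other two by $1$. Hence $\Per(\bA;\hat\br)\geq\Per(\bA;\br)$, with equality exactly when \eqref{eq:source} holds. For every partition $\bA'$ the definitions give
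\[
\Per_\eps(\bA';\hat\br)\leq\Per_\eps(\bA';\br)+\frac1\eps\L^d(\Omega\cap(A_1\triangle A_1'))\leq F_\eps(\bA';\hat\br).
\]
If a fast recovery sequence exists, the first inequality and Theorem~\ref{thm:gamma}(i) yield $\Per(\bA;\hat\br)\leq\Per(\bA;\br)$, and \eqref{eq:source} follows. Conversely, assume \eqref{eq:source} and take $\bA^\eps$ from Theorem~\ref{thm:limsup} for $\hat\br$. The middle expression then has upper limit at most $\Per(\bA;\br)$, while its first term has lower limit at least $\Per(\bA;\br)$. So $\bA^\eps$ is a fast recovery sequence.

A Bayes classifier satisfies $\rho_0^{\nu_1}\leq\rho_1^{\nu_1}$ and $\rho_1^{-\nu_1}\leq\rho_0^{-\nu_1}$. Together with \eqref{eq:source}, these form a closed chain of inequalities between the four traces.
\end{proof}

\subsection{Continuous densities}

Let $\Omega$ be a bounded Lipschitz domain. Denote by $\mathcal V$ the set of uniform limits of functions in $BV(\Omega)$. It contains $C(\overline\Omega)+BV(\Omega)$. By uniform approximation, its elements have traces $\H^{d-1}$-almost everywhere.

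\begin{corollary}\label{cor:uniform}
Let $\rho_i\in\mathcal V$ satisfy \eqref{eq:nondeg}. Then Theorems~\ref{thm:compact} and~\ref{thm:gamma} hold, with admissibility replaced by finite perimeter in $\Omega$ and with $\Per$ given by \eqref{eq:threeterm}. Likewise, Theorem~\ref{thm:AT} holds whenever $\bar\rho\in\mathcal V$ and $\essinf_\Omega\bar\rho>0$, with the formula for $J$ applied to the Bayes classifiers of finite perimeter in $\Omega$.
\end{corollary}

\begin{proof}
For small $\kappa>0$ choose non-negative $\sigma_i\in BV(\Omega)$ with $\sigma_i\leq\rho_i\leq\sigma_i+\kappa$ in $\Omega$. They satisfy \eqref{eq:nondeg}. The functionals $\Per_\eps$, $F_\eps$, and \eqref{eq:threeterm} are monotone in the densities. We apply Theorems~\ref{thm:compact} and~\ref{thm:gamma}(i) to $(\sigma_i)$, and Theorem~\ref{thm:limsup} to $(\sigma_i+\kappa\chi_\Omega)$. By Remark~\ref{rem:nondeg}, sequences of bounded energy are precompact in $L^1(\Omega)$ and their limits have finite perimeter. On such partitions the two limit energies differ by at most $c\kappa\sum_i\H^{d-1}(\partial^*A_i\cap\Omega)$. Letting $\kappa\to0$ and diagonalizing proves the first claim. The proof of Theorem~\ref{thm:AT} uses only the conclusions of Theorems~\ref{thm:compact} and~\ref{thm:gamma} for $(\bar\rho,\dots,\bar\rho)$, which gives the second.
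\end{proof}

\begin{thebibliography}{99}

\bibitem{ADG} L.~Ambrosio, S.~Di Marino, and N.~Gigli. Perimeter as relaxed Minkowski content in metric measure spaces. \emph{Nonlinear Anal.} 153 (2017), 78--88.

\bibitem{AFP} L.~Ambrosio, N.~Fusco, and D.~Pallara. \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.

\bibitem{BGM} L.~Bungert, N.~Garc\'ia Trillos, and R.~Murray. The geometry of adversarial training in binary classification. \emph{Inf. Inference} 12 (2023), 921--968.

\bibitem{BS} L.~Bungert and K.~Stinson. Gamma-convergence of a nonlocal perimeter arising in adversarial machine learning. \emph{Calc. Var. Partial Differential Equations} 63 (2024). arXiv:2211.15223.

\bibitem{CGL} A.~Chambolle, A.~Giacomini, and L.~Lussardi. Continuous limits of discrete perimeters. \emph{ESAIM Math. Model. Numer. Anal.} 44 (2010), 207--230.

\bibitem{CLL} A.~Chambolle, S.~Lisini, and L.~Lussardi. A remark on the anisotropic outer Minkowski content. \emph{Adv. Calc. Var.} 7 (2014), 241--266.

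\bibitem{GJK} N.~Garc\'ia Trillos, M.~Jacobs, and J.~Kim. On the existence of solutions to adversarial training in multiclass classification. arXiv:2305.00075, 2023.

\bibitem{LKGB} Y.~Lunk, A.~Y.~Krasnopolsky, D.~Garreau, and L.~Bungert. Explaining the saliency map sparsity of adversarially-trained neural networks. arXiv:2610.10666, 2026.

\bibitem{Madry} A.~Madry, A.~Makelov, L.~Schmidt, D.~Tsipras, and A.~Vladu. Towards deep learning models resistant to adversarial attacks. \emph{International Conference on Learning Representations}, 2018.

\bibitem{MBO} B.~Merriman, J.~K.~Bence, and S.~J.~Osher. Motion of multiple junctions: a level set approach. \emph{J. Comput. Phys.} 112 (1994), 334--363.

\bibitem{MM} R.~Morris and R.~Murray. Uniform convergence of adversarially robust classifiers. arXiv:2406.14682, 2024.

\bibitem{MMS} R.~Morris, R.~Murray, and K.~Stinson. On the tradeoff between robustness and geometric accuracy in adversarial training. arXiv:2610.22955, 2026.

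\bibitem{Siethoff} L.~Siethoff. \emph{Existence of Solutions and Asymptotic Behavior of Adversarial Training with General Loss Functions}. Master's thesis, University of W\"urzburg, 2025.

\bibitem{Szegedy} C.~Szegedy, W.~Zaremba, I.~Sutskever, J.~Bruna, D.~Erhan, I.~Goodfellow, and R.~Fergus. Intriguing properties of neural networks. arXiv:1312.6199, 2013.

\bibitem{TRADES} H.~Zhang, Y.~Yu, J.~Jiao, E.~Xing, L.~El Ghaoui, and M.~Jordan. Theoretically principled trade-off between robustness and accuracy. \emph{International Conference on Machine Learning}, 2019.

\end{thebibliography}

\end{document}
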